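\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[british]{babel}
\usepackage[round]{natbib}

\newcommand{\ball}{\operatorname{ball}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\varepsilon}
\newcommand{\origin}{\mathbf{o}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{From Random Lines to Light Tails:\\ the Length of the Poisson Line Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum-time paths on a scale-invariant, speed-marked Poisson line process in
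$\Reals^d$ form a random spatial network. Kendall proved that the planar network has
almost surely finite length $X$ in a compact set. Kahn proved, for the long-distance
network in any dimension, that $\sqrt X$ has an exponential moment. This paper shows that
$X$ itself has an exponential moment, in every dimension and throughout the range of
parameters for which the model defines a metric. Moreover $-\log\Prob{X>x}$ is of exact
order $x\log x$ if $d=2$, and of exact order $x$ if $d\geq6$. For $d=3,4,5$ its order is
shown to lie between $x$ and $x\log\log x$.
\end{abstract}

\begin{quotation}\noindent
\textsc{exponential moment}; \textsc{Finner's inequality}; \textsc{large deviations};
\textsc{$\Pi$-geodesic}; \textsc{Poisson line process}; \textsc{SIRSN};
\textsc{spatial network}
\end{quotation}

\section{Introduction}\label{sec:intro}

A \emph{scale-invariant random spatial network} (SIRSN), in the sense of \citet{Aldous},
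supplies routes between pairs of points in a way which is statistically invariant under
Euclidean similarities. The decisive axioms require routes to overlap so much that their
union has finite mean length per unit volume. One of Aldous' candidate examples uses a
Poisson process $\Pi$ of lines $\ell$ in $\Reals^d$, marked by speed-limits $v>0$, with
intensity measure
\[
 (\gamma-1)\,v^{-\gamma}\dd v\;\mu_d(\mathrm{d}\ell),
\]
where $\mu_d$ is invariant line measure. \citet{Kendall} showed that if $\gamma>d\geq2$
then minimum travel time makes $\Reals^d$ into a geodesic metric space. The routes are its
geodesics, called \emph{$\Pi$-geodesics}. Two networks measure their overlap.

\begin{defn}[Sampled and long-distance networks]\label{def:networks}
Let $\Xi$ be a stationary Poisson point process of positive intensity, independent of $\Pi$.
\begin{enumerate}
\item The \emph{sampled network} $\mathcal N(\Xi)$ is the union of the $\Pi$-geodesics
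between points of $\Xi$.
\item The \emph{long-distance network} $\mathcal F$ is the set of points which lie on some
$\Pi$-geodesic at Euclidean distance at least $1$ from both of its ends.
\end{enumerate}
\end{defn}

The pre-SIRSN theorem of \citet[Theorem 6.4]{Kendall} states that if $d=2$ then
$\mathcal N(\Xi)$ almost surely has finite length in each compact set. \citet{Kahn}
established the full SIRSN property in all dimensions. His Theorem 6.1 bounds the tail of
the length of the long-distance network in a ball by $C\exp(-c\sqrt x)$, and this appears
to be the best bound in the literature. Later work concerns fractal properties of the metric
\citep{Blanc} and the local structure of geodesics \citep{BCK}. Our aim is to find the true
decay of the tail.

\begin{thm}\label{thm:main}
Suppose $\gamma>d\geq2$, and let $K\subset\Reals^d$ be compact with non-empty interior. Let
$X$ be the length either of $\mathcal N(\Xi)\cap K$ or of $\mathcal F\cap K$. There are
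constants $0<c<C<\infty$ such that, for all large $x$,
\[
\begin{array}{rcccll}
 e^{-Cx\log x}&\leq&\Prob{X>x}&\leq&e^{-cx\log x}&\quad\text{if }d=2,\\[3pt]
 e^{-Cx\log\log x}&\leq&\Prob{X>x}&\leq&e^{-cx}&\quad\text{if }d=3,4,5,\\[3pt]
 e^{-Cx}&\leq&\Prob{X>x}&\leq&e^{-cx}&\quad\text{if }d\geq6.
\end{array}
\]
\end{thm}

Thus Kahn's power $\frac12$ can be replaced by $1$ in every dimension, and by nothing
larger. In the plane all exponential moments of $X$ are finite, whereas for $d\geq6$ the
large ones are infinite. Aldous and Kahn build the long-distance network from a countable
dense set of end-points. The theorem covers that version too, since the end-points in our
lower bounds may be chosen freely within small balls.

The main obstacle is that lines are infinite, so that a cheap change in $\Pi$ is felt along
a whole tube and at all smaller scales. A second obstacle is that travel times at a given
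scale depend on arbitrarily slow lines, so there is no obvious order in which to explore
$\Pi$.

The paper is organized as follows. Subsections \ref{sec:notation} and \ref{sec:tools}
collect known facts and three tools. Section \ref{sec:exponential} obtains an exponential
moment in a single cube (Theorem \ref{thm:exponential}), by subdividing the cube along a
random tree. Section \ref{sec:plane} uses a sliding argument, special to the plane, to show
that the lines carrying long geodesics must avoid a fixed pattern at all scales (Theorem
\ref{thm:plane}). Section \ref{sec:networks} deduces the upper bounds of Theorem
\ref{thm:main}. Section \ref{sec:rails} proves the lower bounds for $d\leq5$ by prescribing
the fast lines. Section \ref{sec:six} treats $d\geq6$ by means of a hierarchy of fast lines
whose entropy cost per line is bounded. Section \ref{sec:conclusion} notes what is left
open.

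\subsection{Notation and basic results}\label{sec:notation}

Fix $\gamma>d\geq2$, and set $\beta=\gamma-1$ and $\theta=(d-1)/\beta<1$. A marked line is
called a \emph{road}. It has \emph{slowness} $s=1/v$ and, in Kendall's terminology,
\emph{meta-slowness} $u=s^\beta$. The intensity measure of $\Pi$ is then
$\mu_d(\mathrm{d}\ell)\dd u$. Magnifying space by $R$ and multiplying $u$ by $R^{1-d}$
preserves this measure and maps geodesics to geodesics. Balls are Euclidean and closed,
$\len$ is one-dimensional Hausdorff measure, and $c,C$ are positive constants which may
change from line to line.

A \emph{$\Pi$-path} is a Lipschitz path which at almost every time is at rest or moves
along a road within its speed-limit. Let $T(y,z)$ be the least duration of a $\Pi$-path
from $y$ to $z$. For $S<\infty$, let $T_S(y,z)$ be the infimal cost of a polygonal path
from $y$ to $z$, where each side costs its length multiplied either by $S$ or by the
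slowness of a road containing it. The following hold almost surely.
\begin{enumerate}
\item[(F1)] $T$ is a finite geodesic metric, and $T_S\uparrow T$ pointwise as $S\to\infty$
(\citealp[Theorems 3.6, 3.8, 3.11]{Kendall}; see \citealp[Section 1]{Blanc}, for this
formulation).
\item[(F2)] Every geodesic meets every road in finitely many segments, which it travels at
full speed (\citealp[Theorem 4.3]{Kendall}; \citealp[Section 1]{BCK}).
\item[(F3)] The arc between two interior points of any geodesic is the only geodesic
joining them. Indeed it is part of the unique geodesic between two rational points
\citep[Lemma 1]{BCK}.
\end{enumerate}

\subsection{Three tools}\label{sec:tools}

The first tool is the generalized H\"older inequality of \citet{Finner}, applied to the
independent restrictions of $\Pi$ to the atoms of a finite partition.

\begin{lem}[Finner]\label{lem:finner}
Let $A_1,\ldots,A_m$ be measurable sets of roads, and let $w_i>0$ satisfy
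$\sum_iw_i\mathbf 1_{A_i}\leq1$. If $f_i$ is a function of $\Pi\cap A_i$ for each $i$, then
$\Expect{\exp\sum_iw_if_i}\leq\prod_i\Expect{e^{f_i}}^{w_i}$.
\end{lem}

The second is the binary tree construction of \citet[Theorem 3.1]{Kendall}, made
quantitative as in \citet[Theorem 3.1]{Kahn}. Fix integers $M\geq6$ and $L$ such that
\begin{equation}\label{eq:L}
 \theta':=\theta\,(1+12/M)<1,\qquad L^{1-\theta'}\geq4,\qquad L^\theta\geq8d.
\end{equation}
A family of roads \emph{links} a set \emph{at range $\rho$} if any two points of the set at
distance at most $\rho$ lie within $\rho/L$ of one and the same road of the family.

\begin{lem}\label{lem:link}
\begin{enumerate}
\item[(a)] If for each $k\geq0$ the roads of slowness at most $sL^{k\theta'}$ link
$\ball(z,r)$ at range $rL^{-k}$, then $\diam_T\ball(z,r/2)\leq2rs$.
\item[(b)] The roads with meta-slowness in a given interval of length $u$ fail to link
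$\ball(z,r)$ at range $\rho\leq r$ with probability at most
$C(r/\rho)^d\exp(-cu\rho^{d-1})$.
\item[(c)] Fix $s_*<\infty$. For each ball $B$ of radius $r\leq1$ there is a random
variable $\Delta(B)\geq\diam_TB$, determined by the roads of slowness exceeding $s_*$, with
$\Expect{\Delta(B)}\leq Cr^{1-\theta}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Project two given points onto a linking road. This produces a segment of length at most
$r$ and two gaps of length at most $r/L$. Repeat in each gap, noting that all points stay
in $\ball(z,r)$. After $m$ stages the $T_S$-distance between the given points is seen to be
at most $rs\sum_{k<m}(2L^{\theta'-1})^k+Sr(2/L)^m$. Let $m\to\infty$ and then $S\to\infty$.

(b) Take a $\rho/(2L)$-net of the ball. There are at most $C(r/\rho)^d$ pairs of net points
at distance at most $2\rho$. The lines passing within $\rho/(2L)$ of both members of such a
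pair have measure at least $c\rho^{d-1}$.

(c) At stage $k$ of (a), use meta-slownesses in
$(s_*^\beta,\;s_*^\beta+tr^{1-d}L^{k\theta'\beta}]$, where $t\geq1$. Since
$\theta'\beta>d-1$, part (b) shows that all stages succeed with probability at least
$1-Ce^{-ct}$. In that case $\diam_TB\leq Ct^{1/\beta}r^{1-\theta}$. Define $\Delta(B)$
using the least successful integer $t$.
\end{proof}

The third tool is a version of the pigeon-hole argument of \citet[Section 6]{Kahn}. For a
closed cube $b$ of side $\rho_b$, let $B_r(b)$ be the concentric ball of radius
$rd\rho_b$. If $b'\subset b$ has at most half the side of $b$, then
$B_r(b')\subseteq B_r(b)$ for $r\geq1$.

\begin{lem}\label{lem:cover}
Let $\mathcal G$ be any family of geodesics with both ends outside $B_2(b)$. Suppose that
$\diam_TB_2(b)\leq\rho_bs$, and that at most $k$ roads of slowness at most $s$ hit
$B_2(b)$. Then $b\cap\bigcup\mathcal G$ is covered by at most $(4dk)^2$ arcs of members of
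$\mathcal G$, each of duration at most $\rho_bs$.
\end{lem}
\begin{proof}
Let $\mathcal R$ be the part of these roads lying in $B_2(b)$, so that
$\len\mathcal R\leq4dk\rho_b$. If $g\in\mathcal G$ meets $b$, let $g^-$ be its last
crossing of $B_2(b)\setminus b$ before its first visit to $b$, and let $g^+$ be its first
crossing after its last visit. Each crossing has length at least $2\rho_b$ and duration at
most $\rho_bs$, so it has length at least $\rho_b$ in $\mathcal R$. Thus
$(g^-\cap\mathcal R)\times(g^+\cap\mathcal R)$ has measure at least $\rho_b^2$ in
$\mathcal R\times\mathcal R$.

A maximal family of geodesics for which these products are disjoint has at most $(4dk)^2$
members. The product for any other $g$ meets that for some member $g'$, and then (F3) gives
$g\cap b=g'\cap b$. Finally, at most $\rho_bs$ units of time separate the first and last
visits of $g'$ to $b$.
\end{proof}

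The hypotheses always hold for some finite $s$ and $k$. So finitely many members of
$\mathcal G$ account for $b\cap\bigcup\mathcal G$, and all its length lies on roads along
which they travel.

\section{Exponential moments in every dimension}\label{sec:exponential}

Let $Q$ be the unit cube centred at $\origin$. Let $\mathcal G$ consist of all geodesics
with both ends outside $B_2(Q)$, and put $X_Q=\len(Q\cap\bigcup\mathcal G)$. In this
section a \emph{cube} is one of the closed cubes obtained from $Q$ by repeated division
into $L^d$ equal children. Its generation is $|b|$, so that $\rho_b=L^{-|b|}$. Lemma
\ref{lem:cover} is quadratic in the number of fast roads, and we avoid this loss by
subdividing until the lemma can be applied cheaply.

We first sort the roads into levels. For $n\geq1$ let $q(n)$ be the largest power of $2$
dividing $n$. For a large constant $\Lambda$, set
\[
 U_0=0,\qquad U_n-U_{n-1}=\Lambda\,2^{-q(n)}L^{n(d-1)},\qquad
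 s_n=\Lambda^{1/\beta}L^{n\theta}.
\]
A road has \emph{level} $n$ if $U_{n-1}<u\leq U_n$. One of any two consecutive integers is
odd, so $\Lambda L^{(n-2)(d-1)}\leq U_n\leq\Lambda L^{n(d-1)}$. Hence a road of level $n$
has slowness at most $s_n$, and slowness greater than $s_{n-3}$ if $n\geq2$. Level $n$ will
be revealed at time
\[
 \sigma(n)=(n-Mq(n))_+.
\]
Levels with large $q(n)$ are revealed early, so that they can certify travel times at
coarser scales. The factor $2^{-q(n)}$ makes them too sparse to disturb the road counts.

For a cube $b$ and $n>|b|$, let $N_{b,n}$ be the number of roads of level $n$ hitting
$B_3(b)$. Set $\xi_{b,n}=1$ if $n-|b|\leq Mq(n)$ and the roads of level $n$ fail to link
$B_4(b)$ at range $4dL^{-i}$ for some integer $i\in[\,|b|,\,n-q(n)]$. Otherwise set
$\xi_{b,n}=0$. Both variables depend only on roads of level $n$ which hit $B_8(b)$. Lemma
\ref{lem:link}(b) gives, with constants independent of $\Lambda$,
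\begin{equation}\label{eq:xi}
 \Prob{\xi_{b,n}=1}\leq CL^{dMq(n)}\exp\bigl(-c\Lambda2^{q(n)}\bigr).
\end{equation}

\begin{defn}[Good cubes]
Fix a large constant $\kappa\geq L^{6d}$. For $t\in\{1,2,4,\ldots\}$, a cube $b$ is
\emph{$t$-good} if $\xi_{b,n}=0$ whenever $q(n)\geq t$, and at most $\kappa^t$ roads of
level at most $|b|+6t$ hit $B_2(b)$. Write $t(b)$ for the least such $t$.
\end{defn}

By \eqref{eq:xi}, Markov's inequality and the Borel--Cantelli lemma, $t(b)$ is almost surely
finite.

\begin{lem}\label{lem:good}
If $b$ is $t$-good, then $b\cap\bigcup\mathcal G$ has length at most
$(4d\kappa^t)^2\rho_b\,s_{|b|+4t}/s$ on roads of slowness at least $s$.
\end{lem}
\begin{proof}
Put $j=|b|$. Given $k\geq0$, let $q$ be the least power of $2$ with
$q\geq\max\{t,2k/M\}$, and let $n$ be the odd multiple of $q$ in $[j+k+q,\,j+k+3q)$. Then
$q(n)=q\geq t$ and $n-j\leq Mq$, so level $n$ links $B_4(b)$ at range $4dL^{-j-k}$. Since
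$q\leq t+4k/M$, we have $s_n\leq s_{j+3t}L^{k\theta'}$. Lemma \ref{lem:link}(a) and
\eqref{eq:L} now give
\[
 \diam_TB_2(b)\leq8d\rho_bs_{j+3t}\leq\rho_bs_{j+4t}.
\]
Roads of slowness at most $s_{j+4t}$ have level at most $j+6t$, so Lemma \ref{lem:cover}
applies with $k=\kappa^t$.
\end{proof}

Let $H\geq6$ be the least integer with $L^{\theta(H-4)}\geq\kappa^2$, so that
$H=O(\log\kappa)$. Grow a tree $\Tree$ of cubes from the root $Q$. A cube $b'\in\Tree$ is a
\emph{leaf} if
\begin{equation}\label{eq:leaf}
 |b'|-|b|\geq H\,(t(b)-1)\qquad\text{for some cube }b\supseteq b'.
\end{equation}
Otherwise it is \emph{split}, and all its children belong to $\Tree$. Split cubes have
$t(b')\geq2$. To test \eqref{eq:leaf} we need only the variables $\xi_{b,n}$ for
$b\supseteq b'$ and the roads of level at most $|b'|+6$. Consequently
\begin{equation}\label{eq:predictable}
 \text{the event }\{b\in\Tree\}\text{ is determined by the levels $n$ with }\sigma(n)<|b|.
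\end{equation}
With sums over $b\in\Tree$ such that $|b|\leq J$, and over $n>|b|$, define
\[
 W_J=\sum_b\rho_b,\qquad
 F_J=\sum_{b,n}\rho_b\,q(n)^d\xi_{b,n},\qquad
 Y_J=\sum_{b,n}\rho_bL^{-2d(n-|b|)}N_{b,n}.
\]

\begin{lem}\label{lem:tree}
\begin{enumerate}
\item[(a)] $X_Q\leq C\kappa^2(W_\infty+Y_\infty)$.
\item[(b)] $W_{J+1}\leq1+C_1F_J+\eps(\kappa)Y_J$ for every $J$. Here $C_1$ depends on
neither $\Lambda$ nor $\kappa$, and $\eps(\kappa)\to0$ as $\kappa\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We may suppose $W_\infty<\infty$. Points lying in no leaf are covered by every
generation of $\Tree$, and so form a set of zero length. The part of a road of level
$n\leq|b'|+1$ in a leaf $b'$ lies in the ancestor of $b'$ of generation $n-1$. All such
parts together therefore have length at most $CY_\infty$.

The other roads meeting $b'$ have slowness above $s_{|b'|-1}$. Group the leaves according
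to a cube $b\in\Tree$ which satisfies \eqref{eq:leaf}. By Lemma \ref{lem:good} with
$t=t(b)$, these other roads contribute at most
\[
 (4d\kappa^t)^2\rho_bL^{\theta(4t+1-H(t-1))}\leq C\kappa^2\rho_b
\]
within the group of $b$. Now sum over $b$.

(b) We have $W_{J+1}=1+L^{d-1}\sum\rho_b$, the sum being over split cubes of generation at
most $J$. Call two such cubes \emph{neighbours} if they have the same generation and their
balls $B_3$ meet. A \emph{peak} is such a cube with no neighbour of larger $t(\cdot)$.
Moving repeatedly to a neighbour of larger $t(\cdot)$ leads to a peak $b$ within $t(b)$
steps. Hence
\[
 W_{J+1}\leq1+C\sum_{\text{peaks }b}t(b)^d\rho_b.
\]
A peak with $t(b)=t$ is not $(t/2)$-good. The peaks for which $\xi_{b,n}=1$ for some $n$
with $q(n)\geq t/2$ contribute at most $2^dF_J$ to the last sum.

Let $\mathcal P_t$ be the set of remaining peaks with $t(b)=t$. For $b\in\mathcal P_t$,
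more than $\kappa^{t/2}$ roads of level at most $|b|+3t$ have length at least $\rho_b$ in
$B_3(b)$. Say that $b$ \emph{charges} the points of these roads lying in $B_3(b)$.

No point is charged more than $CHt$ times. Indeed it is charged at most $C$ times in each
generation. Suppose that it is charged by $b$ and $b''$, with $|b|<|b''|$. The ancestor
$b'$ of $b''$ in generation $|b|$ is then $b$ or a neighbour of $b$, so $t(b')\leq t$.
Since $b''$ is split, $|b''|-|b|<Ht$.

Moreover a charged point on a road of level $n$ lies in $B_3(a)$ for some $a\in\Tree$ with
$|a|=(n-3t)_+\leq J$. The charged points therefore have total length at most
$CL^{6dt}Y_J$, and so
\[
 \kappa^{t/2}\sum_{b\in\mathcal P_t}\rho_b\leq CHt\,L^{6dt}Y_J.
\]
We may take $\eps(\kappa)=CH\sum_{t\geq2}t^{d+1}L^{6dt}\kappa^{-t/2}$.
\end{proof}

\begin{lem}\label{lem:adapted}
There is $c_0>0$ with the following property. For each $\delta>0$ one can choose $\Lambda$
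and then $A$, both independent of $\kappa$, so that for all $J$
\[
 \Expect{e^{c_0(F_J-\delta W_J)}}\leq1,\qquad \Expect{e^{c_0(Y_J-AW_J)}}\leq1.
\]
\end{lem}
\begin{proof}
A line hits $B_8(b)$ for at most $CL^j$ cubes of generation $j$. So if $c_0$ is small then
the weights $w_{b,n}=c_0\rho_b(n-|b|)^{-2}$ satisfy
$\sum_{|b|<n}w_{b,n}\mathbf 1\{\ell\text{ hits }B_8(b)\}\leq1$ for all $\ell$ and $n$.
Suppose that $f_{b,n}\geq0$ depends only on the roads of level $n$ hitting $B_8(b)$, and
that $\log\Expect{e^{f_{b,n}}}\leq\eta L^{-2dMq(n)}$. We claim that
\begin{equation}\label{eq:adapted}
 \mathbb E\Bigl[\exp\Bigl(\sum_{b\in\Tree,\,|b|\leq J}\;\sum_{n>|b|}w_{b,n}f_{b,n}
 -C\eta W_J\Bigr)\Bigr]\leq1.
\end{equation}

By monotone convergence we may keep only finitely many $n$. Let the \emph{anchor} of
$(b,n)$ be the cube $a\supseteq b$ of generation $\min\{|b|,\sigma(n)\}$. Enlarge the sum to
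include all pairs with $|b|\leq J$ whose anchor is in $\Tree$. Reveal the levels in order of
$\sigma(n)$. By \eqref{eq:predictable}, the pairs to be included for level $n$ are known
before that level is revealed. Successive conditional applications of Lemma
\ref{lem:finner} give
\[
 \mathbb E\Bigl[\exp\sum w_{b,n}\bigl(f_{b,n}-\eta L^{-2dMq(n)}\bigr)\Bigr]\leq1.
\]
It remains to check that the pairs with a given anchor $a$ satisfy
$\sum w_{b,n}L^{-2dMq(n)}\leq C\rho_a$. This is clear for the pairs with $b=a$. Any other
pair has $|a|=\sigma(n)$, and so $n-|a|\leq Mq(n)$. For fixed $n$ these pairs contribute at
most $\rho_aL^{d(n-|a|)}L^{-2dMq(n)}\leq\rho_aL^{-(n-|a|)}$, which is summable. This proves
\eqref{eq:adapted}.

Write $k=n-|b|$ and $q=q(n)$. First take $f_{b,n}=k^2q^d\xi_{b,n}\leq M^2q^{d+2}$. By
\eqref{eq:xi}, the hypothesis holds for any prescribed $\eta$ once $\Lambda$ is large. This
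gives the first inequality.

Next, $N_{b,n}$ is Poisson with mean at most $C\Lambda2^{-q}L^{dk}$. Take
$f_{b,n}=(N_{b,n}-A_0L^{dk})_+$ and $\lambda=1+q\log2$. If $A_0$ is large then
\[
 \Expect{e^{f_{b,n}}}-1\leq\Expect{e^{\lambda(N_{b,n}-A_0L^{dk})}}
 \leq e^{(Ce\Lambda-\lambda A_0)L^{dk}}\leq2^{-A_0q}\leq L^{-2dMq}.
\]
Since $L^{-2dk}N_{b,n}\leq A_0L^{-dk}+k^{-2}f_{b,n}$, the second inequality follows from
\eqref{eq:adapted} with $\eta=1$.
\end{proof}

\begin{thm}\label{thm:exponential}
There is a random variable $Z\geq X_Q$, determined by the roads which hit $B_8(Q)$, such
that $\Expect{e^{cZ}}<\infty$ for some $c>0$.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:adapted} with $\delta=1/(4C_1)$, and then choose $\kappa$ so that
$A\eps(\kappa)\leq1/4$. The variables $V_J=(F_J-\delta W_J)_++(Y_J-AW_J)_+$ have an
exponential moment bounded uniformly in $J$. Lemma \ref{lem:tree}(b) gives
$W_J\leq1+\frac12W_J+CV_J$. As $W_J$ is finite, it follows that $W_J+Y_J\leq C(1+V_J)$. Let
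$J\to\infty$ and take $Z$ to be the bound in Lemma \ref{lem:tree}(a).
\end{proof}

\section{$\Pi$-geodesics: Poisson-type tails in dimension $2$}\label{sec:plane}

Suppose now that $d=2$. We shall show that many roads can carry long geodesics only if
their positions and speeds are closely coordinated. Fix end-points $x_1,x_2$ and
$S<\infty$, and consider the gain from a free jump between $y$ and $z$:
\[
 \Gamma(y,z)=T_S(x_1,x_2)-T_S(x_1,y)-T_S(z,x_2).
\]
Then $\Gamma(y,z)\leq S|y-z|$. Moving either argument a distance $r$ along a road of
slowness $s$ changes $\Gamma$ by at most $sr$.

\begin{lem}[Sliding a jump]\label{lem:slide}
Let $U,V$ be compact sets containing neither $x_1$ nor $x_2$, and let $\eps,\lambda\geq0$.
Suppose that $y\in U$ and $z\in V$ satisfy $\Gamma(y,z)>\eps+\lambda|y-z|$. Then the same
inequality holds for some $y'\in U$ and $z'\in V$ such that $z'-y'$ is a positive multiple
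of $z-y$, and $y'\in\partial U$ or $z'\in\partial V$.
\end{lem}
\begin{proof}
Let $e$ be the direction of $z-y$. Consider pairs of polygonal paths, from $x_1$ to some
$y'\in U$ and from some $z'\in V$ to $x_2$, such that $z'-y'\in[0,\infty)e$ and
\[
 (\text{sum of their costs})+\lambda|y'-z'|<T_S(x_1,x_2)-\eps.
\]
Such pairs exist, and each has $y'\neq z'$. Choose one with fewest sides in total. Let
$e_1$ be the direction of the side ending at $y'$, and $e_2$ that of the side starting at
$z'$. In the plane there is a non-trivial relation $c_1e_1+c_3e+c_2e_2=0$, and necessarily
$(c_1,c_2)\neq(0,0)$.

Add $\tau c_1$, $\tau c_2$ and $\tau c_3$ to the lengths of these two sides and of the jump.
All other vertices stay fixed, and each side stays on its line. The left-hand side above is
affine in $\tau$, so we can move $\tau$ away from $0$ without increasing it. The jump cannot
shrink to zero, and by minimality neither can the two sides. We may therefore continue until
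$y'$ reaches $\partial U$ or $z'$ reaches $\partial V$.
\end{proof}

Put $h_k=(2/3)^k$. For $u\geq1$ let $\mathcal A_u$ be the following event: for all $k\geq0$,
all $z\in\ball(\origin,199)$ and all directions $e$, the point $z$ lies in a triangle of
diameter at most $h_k$ whose sides are on roads of slowness at most $u^{1/\beta}/h_k$ making
angles at most $\pi/6$ with $e$. By discretizing $z$ and $e$, we see that for each $k$ it
suffices to find a road this fast in each of $Ch_k^{-2}$ sets of lines, all of measure at
least $ch_k$. Since $\beta>1$,
\begin{equation}\label{eq:Au}
 \Prob{\mathcal A_u^c}\leq\sum_{k\geq0}Ch_k^{-2}\exp(-cuh_k^{1-\beta})\leq Ce^{-cu}.
\end{equation}

\citet{BCK} proved that planar geodesics do not slow down to zero speed away from their
ends. We need a statement of the same kind about jumps.

\begin{lem}\label{lem:lipschitz}
Suppose that $\mathcal A_u$ holds, and put $\lambda=4u^{1/\beta}$. If
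$x_1,x_2\notin\ball(\origin,200)$, then $\Gamma(y,z)\leq\lambda|y-z|$ for all $S$ and all
$y,z\in\ball(\origin,30)$.
\end{lem}
\begin{proof}
Suppose not. For some $\eps>0$ we construct points $y_k,z_k$, with $p_k=|y_k-z_k|$, such
that
\[
 \Gamma(y_k,z_k)>\eps+\lambda p_k/h_k.
\]
A violating pair serves for $k=0$. Given $y_k,z_k$, apply Lemma \ref{lem:slide} in the two
triangles of diameter at most $h_k$ supplied by $\mathcal A_u$ for the direction of
$z_k-y_k$. The new points are at distance $p'\leq p_k+2h_k$, and one lies on a side of its
triangle. Move it along that road to the foot of the perpendicular from the other point.
This lowers $\Gamma$ by at most $\lambda p'/(4h_k)$ and leaves a jump $p_{k+1}\leq p'/2$.
The gain still exceeds $\eps+3\lambda p'/(4h_k)\geq\eps+\lambda p_{k+1}/h_{k+1}$.

From $p_{k+1}\leq p_k/2+h_k$ we get $\sum_kp_k\leq126$. Each point moves by at most
$\sum_k(p_k+3h_k)\leq135$ in total, so the construction stays in $\ball(\origin,199)$ and
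continues for ever. But $p_k\to0$, which contradicts $\eps<\Gamma(y_k,z_k)\leq Sp_k$.
\end{proof}

Call a road \emph{busy} if some geodesic with both ends outside $\ball(\origin,200)$ runs
along a non-trivial segment $[y,z]$ of it within $\ball(\origin,1)$. If the road has
slowness $s$, then for the ends of that geodesic (F1) and (F2) give $\Gamma(y,z)\to s|y-z|$
as $S\to\infty$. So on $\mathcal A_u$ every busy road has $s\leq\lambda$.

\begin{lem}\label{lem:triangle}
Suppose that $\mathcal A_u$ holds, and let $\ell$ be a busy road of slowness $s$. Suppose
that $\ell\cap\ball(\origin,1)$ lies in a triangle contained in $\ball(\origin,10)$, whose
sides are on roads of slowness at most $s'$ making angles at most $\phi$ with $\ell$. Then
$s\leq s'+\lambda\phi$.
\end{lem}
\begin{proof}
Otherwise $\Gamma(y,z)>(s'+\lambda\phi)|y-z|$ for large $S$. Apply Lemma \ref{lem:slide}
with $U$ and $V$ both equal to the triangle, obtaining a jump of length $p'$ with one end on
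a side. Move that end along its road to the foot of the perpendicular from the other end.
The gain remains greater than $\lambda\phi p'$, while the jump now has length at most
$\phi p'$. This contradicts Lemma \ref{lem:lipschitz}.
\end{proof}

\begin{thm}\label{thm:plane}
Suppose $d=2$. There is a random variable $Z$, determined by the roads which hit
$\ball(\origin,200)$, such that at most $2Z$ roads are busy and
$\Prob{Z>n}\leq Ce^{-cn\log n}$.
\end{thm}
\begin{proof}
Fix $n\geq3$, put $u=n\log n$ and $\lambda=4u^{1/\beta}$, and suppose that $\mathcal A_u$
holds. Consider the busy roads which are graphs $t\mapsto a+wt$ with $|w|\leq1$. The others
are treated by exchanging the axes. Represent each by the point
$(a,w,s/\lambda)\in[-2,2]^3$.

Divide any cube in this parameter space into $100^3$ cells, of side $h$ say. We claim that
some cell contains no busy road. If not, there are a busy road $\ell$ and three further
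roads whose cells are displaced from that of $\ell$ by
\[
 h\,(20,0,-50),\qquad h\,(-40,20,-50),\qquad h\,(-40,-20,-50).
\]
At abscissa $t$ their heights above $\ell$ are $20h$ and $(-40\pm20t)h$, with errors at most
$(1+|t|)h$. So they bound a triangle containing $\ell\cap\ball(\origin,1)$. On this triangle
$|t|\leq62/18$, so it lies in $\ball(\origin,10)$. The three roads make angles at most $21h$
with $\ell$, and have slowness at most $s-49h\lambda$. This contradicts Lemma
\ref{lem:triangle}.

Now divide $[-2,2]^3$ in this way $k$ times, where $10^{6k}\leq n<10^{6(k+1)}$. By the
claim, busy roads occupy at most $(10^6-1)^k$ of the final cells. Call a union of at most
this many final cells \emph{thin}. There are at most $2^n$ thin sets, and each has volume at
most $Cn^{-c}$. In these coordinates the intensity of $\Pi$ has density at most
$C\lambda^\beta\leq Cn\log n$. So the probability that some thin set contains at least $n$
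roads is at most
\[
 2^n\,(Cn^{1-c}\log n)^n/n!\;\leq\;Ce^{-c'n\log n}.
\]
Let $Z$ be the least $n\geq3$ such that $\mathcal A_{n\log n}$ holds and, for both choices
of axes, every thin set contains fewer than $n$ roads. The result follows from
\eqref{eq:Au}.
\end{proof}

\section{From a single cube to the networks}\label{sec:networks}

We can now prove the upper bounds of Theorem \ref{thm:main}. By scaling, Theorem
\ref{thm:exponential} (or Theorem \ref{thm:plane} if $d=2$) attaches to each cube $b$ a
variable $Z_b$ determined by the roads hitting $B_{100}(b)$. The geodesics with both ends
outside $B_{100}(b)$ cover length at most $\rho_bZ_b$ in $b$. The function
$\psi(t)=\log\Expect{e^{tZ_b}}$ does not depend on $b$ and is finite for small $t>0$. If
$d=2$, summing the tail in Theorem \ref{thm:plane} gives $\psi(t)\leq Ce^{Ct}$ for all
$t\geq0$. The upper bounds for $\mathcal F$ follow on covering $K$ by finitely many small
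cubes.

For $\mathcal N(\Xi)$ we may suppose that $K$ is a cube. Condition on $\Xi$, and put
$m=1+\#(\Xi\cap B_{400}(K))$. Consider the maximal dyadic sub-cubes $b$ of $K$ for which
$B_{400}(b)$ misses $\Xi$. They cover $K\setminus\Xi$, so $X\leq\sum_b\rho_bZ_b$. At most
$C\min\{m,\rho^{-d}\}$ of them have side $\rho$, and hence
$\sum_b\rho_b\leq Cm^{1-1/d}$.

Unless $b=K$, every point of $B_{200}(b)$ is at distance comparable to $\rho_b$ from $\Xi$.
These balls therefore have bounded overlap. A line which hits $B_{100}(b)$ has length at
least $\rho_b$ in $B_{200}(b)\subseteq B_{200}(K)$. So for every line $\ell$ we have
$\sum_b\rho_b\mathbf 1\{\ell\text{ hits }B_{100}(b)\}\leq C$. Lemma \ref{lem:finner} and
monotone convergence give
\[
 \Expect{e^{ctX}}\leq\Expect{\exp\bigl(Cm^{1-1/d}\psi(t)\bigr)}.
\]
Since $m-1$ is Poisson, this is finite for small $t$. If $d=2$ it is at most
$\Expect{e^m}\exp(C^2\psi(t)^2)\leq\exp(C'e^{C't})$. Markov's inequality, with $t$ a small
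multiple of $\log x$, then gives the bound $e^{-cx\log x}$.

\section{Lower bounds: rails and rungs}\label{sec:rails}

We may suppose that $K\supseteq\ball(\origin,r_0)$, where $r_0\leq1$. Magnify space by a
large factor $R$, and fix a small constant $\eta>0$. It is enough to find an event for
$\Pi$, of probability at least $e^{-I}$, on which the following holds.
\begin{itemize}
\item[$(*)$] There are at most $m$ \emph{terminals}, at distances from $\origin$ between
$3R$ and $4R$, with this property. However one point is chosen within $\eta$ of each
terminal, the geodesics between the chosen points cover length at least $cR^d$ in
$\ball(\origin,r_0R)$.
\end{itemize}
Indeed, by the Harris inequality \citep[Theorem 20.4]{LP}, $\Xi$ supplies such points with
probability at least $R^{-Cm}$. Undoing the magnification, we find for both networks that
\begin{equation}\label{eq:scheme}
 \Prob{X\geq cR^{d-1}}\geq\exp(-I-Cm\log R).
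\end{equation}

Call a road \emph{slow} if its slowness exceeds $s_*=2\sqrt d$, and \emph{fast} if it is
not slow and hits $\ball(\origin,20R)$. The mean number of fast roads is at most
$CR^{d-1}$. We shall alter only the fast roads, which are independent of the variables
$\Delta(B)$ of Lemma \ref{lem:link}(c). They will all have slowness at least $1$. Every path
considered will start near a terminal and last at most $10R$, so it stays in
$\ball(\origin,20R)$. We shall also use the following simple fact. If each of finitely many
events has probability at least $p$, then with probability at least $p/2$ a proportion at
least $p/2$ of them occur.

Let $e_1,\ldots,e_d$ be the coordinate vectors. To \emph{lay a rail} along a line is to
require exactly one road which stays within $R^{-2}$ of it throughout
$\ball(\origin,20R)$, and has slowness in $[\|e\|_1,\|e\|_1+R^{-2}]$. Here $e$ is the unit
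direction of the road. The set of such roads has intensity at least $R^{-C}$. In this
section every fast road will have slowness at least $\|e\|_1$. Since $s_*\geq\sqrt d+1$,
each path then satisfies
\begin{equation}\label{eq:l1}
 \text{duration}\;\geq\;(\ell^1\text{-length})+(\text{Euclidean length on slow roads}).
\end{equation}

\begin{thm}\label{thm:rails}
For large $x$, we have $\Prob{X>x}\geq e^{-Cx\log x}$ if $d=2$, and
$\Prob{X>x}\geq e^{-Cx\log\log x}$ if $d\geq3$.
\end{thm}
\begin{proof}
Suppose $d=2$. Lay horizontal rails at the integer heights $j$ with $|j|\leq r_0R/2$, and
allow no other fast roads. This has probability at least $e^{-CR\log R}$. The terminals are
$(\pm3R,j)$. If $\eta$ is small then, with probability at least $\frac12$, the balls of
radius $3\eta$ about both terminals of a given rail have $\Delta\leq1/100$. The geodesic
between the corresponding chosen points then lasts at most $6R+1/10$. By \eqref{eq:l1} it
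stays within $1/4$ of height $j$. These strips are disjoint, so $(*)$ holds with conditional
probability at least $\frac14$. Apply \eqref{eq:scheme} with $R$ a large multiple of $x$.

Suppose $d\geq3$, and let $A=\lceil\log R\rceil$. A \emph{site} is a point
$z\in\mathbb Z^d\cap\ball(\origin,r_0R/2)$ with $z_3\in2A\mathbb Z$. For each site lay a
lower rail along $z+\Reals e_1$ and an upper rail along $z+Ae_3+\Reals e_2$. Their terminals
are the points of these lines with, respectively, first coordinate $-3R$ and second
coordinate $3R$. There are at least $cR^d/A$ sites but at most $CR^{d-1}/A$ distinct rails.

A \emph{rung} is a road hitting $\ball(\origin,R)$, with direction $e$ within $\eta/A$ of
$e_3$ and slowness in $[\|e\|_1,\|e\|_1+\eta/A]$. The mean number of rungs is at least
$cR^{d-1}A^{-d}$. Require the fast roads to consist of the rails and exactly
$\lceil R^{d-1}\rceil$ rungs. This has probability at least
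\[
 \exp\bigl(-CR^{d-1}(1+A^{-1}\log R+\log A)\bigr)\geq\exp(-CR^{d-1}\log\log R).
\]

Call a site $z$ \emph{open} if a rung passes within $\eta$ of it, and $\Delta\leq1/100$ for
the balls of radius $3\eta$ about $z$, $z+Ae_3$ and its two terminals. The rungs are
conditionally independent, so each site is open with conditional probability at least
$c(\eta)>0$. Let $x_1,x_2$ be the points chosen near the terminals of an open site. The
route along lower rail, rung and upper rail shows that
\[
 T(x_1,x_2)\leq\|x_1-x_2\|_1+\tfrac4{100}+C\eta+C/R\leq\|x_1-x_2\|_1+\tfrac1{20}.
\]
By \eqref{eq:l1}, the geodesic has length at most $1/20$ on slow roads, and the total
variation of each coordinate exceeds its net change by at most $1/20$. Its length on rungs
is therefore at most $2(A+1)$, and this changes the coordinates other than the third by at
most $4\eta$.

Let $y$ be a point of the geodesic with $z_3+1\leq y_3\leq z_3+A-1$. The third coordinate is
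almost monotone. So the only rails used before $y$ are at height $z_3$, and those used after
$y$ are at height $z_3+A$. Up to an error $o(1)$, the former change only the first
coordinate and the latter only the second. Comparing $y$ with $x_1$ and with $x_2$, we find
$|y_i-z_i|<1/4$ for every $i\neq3$. Thus each open site contributes length at least $A-2$ in
a box of its own. So $(*)$ holds with conditional probability bounded below, with
$m\leq CR^{d-1}/\log R$. Apply \eqref{eq:scheme} with $R^{d-1}$ a large multiple of $x$.
\end{proof}

\section{Sharpness of the exponential bound for $d\geq6$}\label{sec:six}

The factor $\log\log x$ above is the price of aligning each rung. When $d\geq6$ we can pay a
bounded price for most roads, and let geodesics climb from these to ever rarer and better
aligned ones.

\subsection{A hierarchy of fast roads}

Write $\Reals^d=E_0\oplus E_1\oplus E_2$ orthogonally, with $\dim E_0=\dim E_1=3$ and
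projections $\pi_i$. Set $\|z\|=|\pi_0z|+|\pi_1z|+|\pi_2z|$, and fix orthonormal vectors
$f_i,f_i'\in E_i$ for $i=0,1$. Put
\[
 G_k=\exp(4^k),\qquad \eps_k=G_k^{-2},\qquad k_0\leq k\leq k_1.
\]
Here $k_0$ is a large constant and $k_1$ is the least integer with $G_{k_1}^2\geq R$. Until
$k_0$ is fixed at the end of the argument, constants do not depend on it.

For $i\in\{0,1\}$, a road of \emph{type} $(k,i)$ has direction vector $e=a+\eps_ky$ and
slowness $(1+\eps_kw)\|e\|/|e|$. Its \emph{heading} $a$ is a unit vector of $E_i$ with
$|a-f_i|\leq\frac1{10}$. The vector $y\in E_i^\perp$ satisfies
$|y-f'_{1-i}|\leq\frac1{10}$, and $w\in[0,1]$.

Let $\mathbb Q$ be the law under which the fast roads are replaced by independent Poisson
processes of the various types, restricted to lines hitting $\ball(\origin,20R)$. The
intensity for type $(k,i)$ is $8^{-k}$ times the uniform probability on $(a,y,w)$ times
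Lebesgue measure on $e^\perp$. The types are disjoint, and this intensity has density at
most $C\eps_k^{-d}$ with respect to the original one. The relative entropy of $\mathbb Q$
with respect to $\mathbb P$ is therefore at most
\[
 CR^{d-1}\Bigl(1+\sum_k8^{-k}\log(1/\eps_k)\Bigr)\leq CR^{d-1}.
\]
By the standard entropy inequality, for any event $\mathcal E$,
\begin{equation}\label{eq:entropy}
 \mathbb Q[\mathcal E]\geq\tfrac18\qquad\text{implies}\qquad
 \Prob{\mathcal E}\geq\exp(-CR^{d-1}).
\end{equation}
From now on we work under $\mathbb Q$.

Let $p=a_0+a_1$, where $a_i$ is a heading in $E_i$, and put
$\omega(z)=\|z\|-p\cdot z\geq0$. The \emph{waste} of a path with displacement $z$ is its
duration minus $p\cdot z$. Waste is additive, and as in \eqref{eq:l1},
\begin{equation}\label{eq:waste}
 \text{waste}\;\geq\;\omega(z)+(\text{Euclidean length on slow roads}).
\end{equation}
For a direction vector $e=a+\eps_ky$ of type $(k,i)$, direct calculation gives
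\begin{equation}\label{eq:omega}
 \tfrac12\eps_k\leq\omega(e)-\tfrac12|a-a_i|^2\leq C\eps_k,\qquad\omega(-e)\geq1.
\end{equation}

A \emph{chain} from a set $I$ to a set $I'$ consists of points $v_0\in I$ and
$u_{m+1}\in I'$, and of $m\geq0$ distinct fast roads, the $j$th of which carries points
$u_j,v_j$. Its \emph{cost} is
$\sum_{j=1}^m\omega(v_j-u_j)+\sum_{j=0}^m|u_{j+1}-v_j|$. Cheap chains are rare, because few
roads are well aligned with a given $p$.

\begin{lem}\label{lem:chain}
Fix $p$, $i\in\{0,1\}$ and $C_0<\infty$, and let $k_0$ be large. Let $I,I'$ be subsets of
two lines whose directions make an angle $\phi\in(0,\pi/2]$. Suppose that
$\pi_iI\subseteq\ball(P,C_0)$, and that $\pi_iI'$ is at distance at least $\delta$ from the
point $P$. Then a chain from $I$ to $I'$ of cost at most $W$ exists with probability at most
$Ce^W/(\delta\phi)$.
\end{lem}
\begin{proof}
We may suppose that $\delta$ is large. Put $h(z)=e^{-|z|}$, and define a measure on
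$\Reals^d$ by
\[
 \nu(D)=\sum_{k}\sum_{i'=0,1}8^{-k}\,
 \mathbb E\int_\Reals\mathbf 1_D(te)\,\exp(-\omega(te))\dd t,
\]
where $e$ is a random direction vector of type $(k,i')$. Headings range over a
two-dimensional cap, so \eqref{eq:omega} gives $\Expect{1/\omega(e)}\leq C\log(1/\eps_k)$.
Thus $\nu$ has total mass at most $C2^{-k_0}$.

Moving each point of a chain by at most $1$ along its line changes the cost by at most
$C(m+1)$. Integrate $\exp(-\text{cost})$ over the positions of the $2m+2$ points, and sum
over the choice of roads. If there is a chain with $m$ roads and cost at most $W$, the
result is at least $C^{-m-1}e^{-W}$. By Markov's inequality and the multivariate Mecke
formula \citep[Theorem 4.4]{LP}, the probability in question is at most
\[
 e^W\sum_{m\geq0}C^{m+1}\iint\Phi_m(u-v)\dd u\dd v,\qquad\Phi_m=h*(\nu*h)^{*m}.
\]
Here $v$ and $u$ range over the unit neighbourhoods of $I$ and $I'$ in their lines.

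The map $(u,v)\mapsto u-v$ has Jacobian $\sin\phi$, and $\log\Phi_m$ is $1$-Lipschitz. So
the double integral is at most $C\phi^{-1}\int_{\pi_i^{-1}\Theta}\Phi_m$. The set
$\Theta\subset E_i$ lies in a tube of bounded radius about a line, and at distance at least
$\delta/2$ from $\origin$.

If a sum of $2m+1$ increments projects into $\Theta$, then one of them has a projection of
norm at least $r=\delta/(4m+2)$. Given the other increments, this projection is confined to
a translate of the tube. We claim that such a set of increments has mass at most $C/r$ under
both $h$ and $\nu$. This is clear for $h$. The part of $\nu$ with $i'=i$ projects to a
measure of density at most $C|z|^{-2}$ on the three-dimensional space $E_i$, which gives the
claim for this part. For the part with $i'\neq i$, the inequality $|\pi_i(te)|\geq r$ forces
$\omega(te)\geq r/4$ by \eqref{eq:omega}, so the mass is at most $Ce^{-r/8}$. Hence
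\[
 \int_{\pi_i^{-1}\Theta}\Phi_m\leq C(2m+1)^2\,(C2^{-k_0})^{(m-1)_+}/\delta,
\]
and the sum over $m$ converges when $k_0$ is large.
\end{proof}

\subsection{Steering a geodesic past a given point}

The terminals are the points at which roads of types $(k_1,0)$ and $(k_1,1)$ meet the sphere
of radius $3R$ about $\origin$.

\begin{lem}\label{lem:steer}
Let $k_0$ be large, $\eta$ small, and $R$ large, and fix $z\in\ball(\origin,R/2)$. With
probability at least $\frac12$ there are two terminals such that every geodesic between
their $\eta$-neighbourhoods passes within $CG_{k_0}$ of $z$.
\end{lem}
\begin{proof}
Measure positions from $z$.

\emph{The skeleton.} We select roads $\ell_k^+$ of type $(k,\,k\bmod2)$ and $\ell_k^-$ of
type $(k,\,(k+1)\bmod2)$, with direction vectors $e_k^\pm$ and base points
$y_k^\pm\in\ell_k^\pm$. Write $a_{k,i}$ for the heading of the selected road of type
$(k,i)$. For $k=k_0$ we require $|y_{k_0}^\pm|\leq2^{k_0}$ and
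$|a_{k_0,i}-f_i|\leq\frac1{20}$. Thereafter we require $y_{k+1}^\pm$ to lie within $2^k$ of
a point $x_k^\pm\in y_k^\pm\pm[G_k,2G_k]e_k^\pm$, and
\[
 G_k^{-1/2}\leq|a_{k+1,i}-a_{k,i}|\leq2G_k^{-1/2}.
\]
Successive roads on the same side are nearly perpendicular. So the mean number of candidates
at each step is at least
\[
 c\,8^{-k}\cdot G_k^{-1}\cdot G_k2^{k(d-2)}\geq c\,2^k,
\]
and the same lower bound holds at the start. The skeleton thus exists with probability close
to $1$. Always select the candidate with least mark $w$. Given the skeleton, the other fast
roads then form a Poisson process of no greater intensity, so Lemma \ref{lem:chain} applies
to them. Note that for $j<k$,
\begin{equation}\label{eq:skeleton}
 \tfrac12G_j^{-1/2}\leq|a_{j,i}-a_{k,i}|\leq4G_j^{-1/2},
 \qquad\text{and}\qquad|y_k^\pm|\leq CG_k^{1/4}\text{ for all }k.
\end{equation}

Let $H_k^\pm=y_k^\pm\pm[0,3G_k]e_k^\pm$ for $k<k_1$. Let $H_{k_1}^\pm$ consist of the
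terminal on the ray $y_{k_1}^\pm\pm[0,\infty)e_{k_1}^\pm$.

\emph{Waste along the skeleton.} Apply Lemma \ref{lem:link}(c) along rows of unit balls,
together with Markov's inequality. Except on an event of probability at most
$C(2/3)^{k_0}+C\eta^{1-\theta}$, we have $T(y_{k_0}^-,y_{k_0}^+)\leq3^{k_0}$ and
$T(x_k^\pm,y_{k+1}^\pm)\leq3^k$ for all $k$, and the $\eta$-balls about the two terminals
have $T$-diameter at most $1$.

Put $p_k=a_{k,0}+a_{k,1}$. We can travel from any point of $H_k^-$ to any point of $H_k^+$
along $\ell_k^-,\ldots,\ell_{k_0}^-,\ell_{k_0}^+,\ldots,\ell_k^+$, always moving in the
direction $e_j^\pm$. By \eqref{eq:omega} and \eqref{eq:skeleton}, each ride has waste at
most $C$ relative to $p_k$. Including the transfers, this route has waste at most $C3^k$.

Take a geodesic between the two $\eta$-balls, and extend it to the terminals by paths of
duration at most $1$. Call the result $g$. The duration of any sub-path of $g$ exceeds the
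$T$-distance between its ends by at most $4$. So a sub-path from $H_k^-$ to $H_k^+$ has waste
at most $C3^k$ relative to $p_k$, and hence has length at most $CG_k^2$. In particular $g$
lasts at most $10R$.

\emph{Excluding short-cuts.} Fix $k<k_1$, and let $\ell_k^-$ have type $(k,i)$. Let $I$ be
the part of $\ell_{k+1}^-$ within distance $CG_{k+1}^2$ of $z$. Since
$\eps_{k+1}G_{k+1}^2=1$, the set $\pi_iI$ lies within bounded distance of
\[
 P=\pi_iy_{k+1}^-=-t\,a_{k,i}+O(G_k^{1/4}),\qquad G_k\leq t\leq2G_k.
\]
We apply Lemma \ref{lem:chain}, with $p=p_{k+1}$, to the following sets $I'$. Each projects
into a line of $E_i$ passing within $CG_k^{1/4}$ of the origin.
\begin{enumerate}
\item[(a)] The skeleton road of type $(j,i)$, for $j<k$ or $j=k+1$. Its projection has
direction $a_{j,i}$. By \eqref{eq:skeleton} we have $\delta\geq cG_k^{1/2}$, while
$\phi\geq c$.
\item[(b)] The set $\ell_k^-\setminus H_k^-$. Here $\delta\geq G_k/2$ and $\phi\geq c$.
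\item[(c)] The skeleton road of type $(j,1-i)$, for $j\leq k$. Its projection has direction
close to $f_i'$, so $\delta\geq G_k/2$. By \eqref{eq:skeleton}, $\phi\geq cG_k^{-1/2}$.
\end{enumerate}
In every case $\delta\phi\geq cG_k^{1/2}$. So, except with probability at most
$Ck\exp(C3^k-4^k/2)$, no chain of non-skeleton roads with cost at most $C3^{k+1}$ joins $I$
to any of these sets. The same holds with the signs $\pm$ exchanged and chains reversed. The
sum of these probabilities over $k\geq k_0$ is small. Hence, with probability at least
$\frac12$, none of the exceptional events in this proof occurs.

\emph{Descent.} We show by downward induction that $g$ has a sub-path $g_k$ from $H_k^-$ to
$H_k^+$ which avoids the skeleton roads of index greater than $k$. Take $g_{k_1}=g$. Given
$g_{k+1}$, choose a sub-path $g'$ from $\ell_{k+1}^-$ to $\ell_{k+1}^+$ which meets these
roads only at its ends. It starts in $I$.

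Follow $g'$ until it next meets the skeleton. The fast roads are finitely many disjoint
lines. Let $u_1$ be the first point of this piece on a non-skeleton fast road, and let $v_1$
be its last point on that road. Continue in the same way from $v_1$. This yields a chain,
whose cost is at most the waste of $g_{k+1}$ by \eqref{eq:waste}. The piece therefore cannot
end in any of the sets (a)--(c), so it ends in $H_k^-$. Symmetrically, the last visit of
$g'$ to the skeleton before $\ell_{k+1}^+$ is in $H_k^+$. The portion between these two
visits serves as $g_k$.

Thus $g$ meets $H_{k_0}^-$. The two extensions stay within distance $1$ of the terminals, so
this visit is made by the original geodesic.
\end{proof}

\begin{thm}\label{thm:six}
If $d\geq6$, then $\Prob{X>x}\geq e^{-Cx}$ for all large $x$.
\end{thm}
\begin{proof}
Fix $k_0$ and $\eta$ as in Lemma \ref{lem:steer}, and let $r_1=CG_{k_0}$ be the distance
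given there. Choose at least $cR^d$ points in $\ball(\origin,r_0R/2)$ which are at least
$5r_1$ apart. With $\mathbb Q$-probability at least $\frac14$, the conclusion of the lemma
holds for at least a quarter of them. Each such point $z$ contributes length at least $r_1$
in $\ball(z,2r_1)$.

The mean number of terminals is at most $C8^{-k_1}R^{d-1}\leq CR^{d-1}/\log R$. So $(*)$
holds with $m\leq CR^{d-1}/\log R$ on an event of $\mathbb Q$-probability at least
$\frac18$. Now apply \eqref{eq:entropy} and \eqref{eq:scheme}, with $R^{d-1}$ a large
multiple of $x$.
\end{proof}

Together with Section \ref{sec:networks} and Theorem \ref{thm:rails}, this completes the
proof of Theorem \ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

For all $\gamma>d$, and for both the sampled and the long-distance network, we have shown
that the length in a compact set with non-empty interior has:
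\begin{enumerate}
\item an exponential moment in every dimension;
\item a tail whose logarithm is of exact order $-x\log x$ in the plane;
\item a strictly heavier tail than this in every dimension $d\geq3$;
\item a tail whose logarithm is of exact order $-x$ when $d\geq6$.
\end{enumerate}

We have not determined the exact order for $d=3,4,5$, where a factor $\log\log x$ separates
the bounds. The construction of Section \ref{sec:six} needs two independent two-dimensional
families of headings, and so six dimensions. We do not claim that six is the true threshold.
A better upper bound in low dimensions would seem to need a substitute for Lemma
\ref{lem:slide}, which rests on the linear dependence of any three directions in the plane.

It also remains open whether $-\log\Prob{X>x}$, divided by $x\log x$ when $d=2$ or by $x$
when $d\geq6$, converges to a limit, and how such a limit would depend on $K$ and $\gamma$.

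\end{document}
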